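\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{NaC}{Notation and Convention}

\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\CN}{CN}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dv}{div}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
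\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fC}{\mathfrak{Coh}}
\newcommand{\sT}{\mathsf T}
\newcommand{\Wt}{\mathrm W}

\title[Global critical charts and contracting actions]
{Calabi--Yau completions and global critical charts for contracting actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kinjo and Masuda proved that the derived category of a torsor under the canonical bundle is a deformed Calabi--Yau completion. We decide the corresponding question for every smooth quasi-projective Calabi--Yau variety with a nontrivial contracting $\Gm$-action, and for the equivariant deformations of such varieties. The answer is positive if the volume form has odd weight. In general the only obstruction is the Witt class of the diagonal.

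For a semiprojective threefold $X$ of this kind we compute the obstruction. The moduli stack of compactly supported complexes on $X$ is a global derived critical locus if and only if the intersection form on $H^3_c(X,\bZ)$ is the antisymmetrization of an integral Hodge class. This can fail. We attach to an elliptic curve a crepant resolution of a cone, for which a global critical chart exists exactly when the curve has complex multiplication by an order of odd discriminant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}

A smooth dg-algebra $A$ and a class $\tilde c\in\HC^-_{n-2}(A)$ determine Keller's deformed Calabi--Yau completion $\Pi_n(A,\tilde c)$, a dg-algebra with a left $n$-Calabi--Yau structure \cite{Kel11,Yeu16}. Kinjo and Masuda \cite[Theorem 1.1]{KM21} proved that $\Perf(X)$ is such a completion when $X$ is an $\omega_Y$-torsor over a smooth variety $Y$. They deduced that the moduli stack of compactly supported sheaves on a local curve is a global derived critical locus. A global potential is the starting point of the cohomological Donaldson--Thomas theory of quivers \cite{DM20}, so one wants to know for which varieties it exists.

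Many noncompact Calabi--Yau varieties, such as crepant resolutions of cones and moduli spaces of Higgs bundles, do not come as torsors under line bundles. They do carry a contracting $\Gm$-action. It is natural to hope that all such varieties give deformed Calabi--Yau completions, and that all such threefolds have global critical charts. We show that both statements are false, and we determine exactly when they hold.

\subsection{Results}

A \textbf{Calabi--Yau variety} of dimension $n$ is a smooth quasi-projective complex variety $X$ with a nowhere vanishing $n$-form $\Omega$. A $\Gm$-action is \textbf{contracting} if $\lim_{t\to0}t\cdot x$ exists for every point $x$.

We call $X$ \textbf{local} if it is equipped with a nontrivial contracting action. Then $t^*\Omega=t^w\Omega$ for an integer $w$, the \textbf{weight}. It is positive, because it is the sum of the tangent weights along the fixed component whose attracting set is open.

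We call $X$ \textbf{deformed local of weight $w\geq1$} if it is the fibre over $1$ of a smooth equivariant morphism $\cX\to\bA^1$, where $\cX$ is a quasi-projective variety with a contracting action, $\bA^1$ has the standard action, and $\Omega$ extends to a nowhere vanishing relative $n$-form of weight $w$. Local varieties are deformed local. The torsors of \cite{KM21} are deformed local of weight one.

The volume form makes $\cO_\Delta$ self-dual on $X\times X$ with respect to the exchange of the factors. We write $\sigma(X)$ for its class in the corresponding Witt group (\S\ref{ssec:witt}).

\begin{thm}[= Theorem \ref{thm:main}]\label{thm:intromain}
Let $X$ be a deformed local Calabi--Yau variety of dimension $n$ and weight $w$. There exist a smooth dg-algebra $A$, a class $\tilde c\in\HC^-_{n-2}(A)$ and a Morita equivalence
\[
\Perf(X)\simeq\Pi_n(A,\tilde c)
\]
preserving the left Calabi--Yau structures if and only if $\sigma(X)=0$. This always holds when $w$ is odd. When it holds, $A$ can be chosen of finite type.
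\end{thm}

For example, the conclusion holds for every torsor under a vector bundle $N$ on $Y$ with $\det N\cong\omega_Y$, provided that $N$ has odd rank or has a subbundle of odd rank (Corollary \ref{cor:torsor}). It fails for $T^*\bP^2$ (Example \ref{ex:parity}).

\subsection{Applications to moduli of sheaves on threefolds}

Let $\fM_X$ be the derived moduli stack of compactly supported perfect complexes on $X$, and $\fC_X\subset\fM_X$ the open substack of sheaves. A local Calabi--Yau variety is \textbf{semiprojective} if its fixed locus is proper. This class contains local curves, local surfaces and all equivariant projective crepant resolutions of Gorenstein cones.

\begin{thm}[= Theorem \ref{thm:three}]\label{thm:introthree}
For a semiprojective local Calabi--Yau threefold $X$, the following are equivalent.
\begin{enumerate}
\item $\Perf(X)$, with its Calabi--Yau structure, is a deformed $3$-Calabi--Yau completion.
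\item There is an equivalence of $-1$-shifted symplectic stacks $\fM_X\simeq\Crit(f)$, where $f$ is a function on the moduli stack of objects of a finite type dg-algebra.
\item The derived stack $\fC_X$ is an open substack of some derived critical locus.
\item There is a morphism of Hodge structures $\beta\colon H^3_c(X,\bZ)^{\otimes2}\to\bZ(-3)$ with
\[
\int_X x\cup y=\beta(x,y)-\beta(y,x)\qquad\text{for all }x,y.
\]
\end{enumerate}
\end{thm}

In particular a global critical chart exists if $b_3(X)=0$, as for local curves, or if the weight is odd. In general its existence is not invariant under deformation of $X$.

\begin{cor}[= Proposition \ref{prop:example}]\label{cor:intro}
Let $q_1,q_2$ be quadratic forms in four variables, with $q_1$ nondegenerate, which cut out a smooth elliptic curve $\Gamma\subset\bP^3$. The cone
\[
\{(x,z)\in\bA^4\times\bA^1 : q_1(x)=0,\ q_2(x)=z^3\}
\]
has an equivariant projective crepant resolution which satisfies the conditions of Theorem \ref{thm:introthree} if and only if $\Gamma$ has complex multiplication by an order of odd discriminant.
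\end{cor}

As in \cite[Corollary 1.2]{KM21}, the domain of $f$ is a derived stack, and we do not claim that it is smooth. The negative results exclude smooth and derived domains alike.

\subsection{Strategy of the proof}

Using the Bia{\l}ynicki-Birula stratification, we construct a generator of $\Perf(X)$ whose endomorphism dg-algebra $B$ is filtered in nonnegative weights. Then $B$ is built from its weight zero part by attaching bimodules in weights $1,\dots,w$, and Calabi--Yau duality exchanges the weights $i$ and $w-i$. We build $A$ from the bimodules of weight less than $w/2$ and a Lagrangian in weight $w/2$. The Calabi--Yau class can then be represented by a cycle which is at most linear in $B/A$. This cycle produces both $\tilde c$ and the equivalence.

In dimension three the obstruction reduces to the Witt groups of the squares of the fixed curves. There it is detected by a determinant line bundle, which we compute by Riemann--Roch.

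\subsection{Relation to earlier works}

\begin{enumerate}
\item The closest result is that of Kinjo--Masuda \cite{KM21}, which extends the undeformed case due to Ikeda--Qiu \cite{IQ18}. For an $\omega_Y$-torsor our construction attaches no bimodules and gives $\Perf(A)=\Perf(Y)$. As in \cite{KM21}, the passage from categories to critical loci uses a theorem of Bozec--Calaque--Scherotzke \cite{BCS20}.

\item Bocklandt \cite{Boc08} and Van den Bergh \cite{VdB15} construct potentials for graded, respectively complete, Calabi--Yau algebras over a semisimple base. Theorem \ref{thm:filtered} below is an analogue for filtered dg-algebras over a smooth dg-algebra, with no connectivity assumption. Our use of cyclic homology is modelled on \cite{VdB15}. Selecting the lower half of the generators is the idea behind the shifted Darboux theorem \cite{BBJ19}, and a Witt obstruction in the middle is familiar from surgery theory.

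\item For algebras, $w$ is the Gorenstein parameter. The case $w=1$ is the known characterization of higher preprojective algebras; see \cite{AIR15}. For general $w$, Hanihara \cite{Han24} describes graded Calabi--Yau dg-categories by $w$-th roots of the shifted inverse dualizing bimodule, which is a different construction.

\item The generator in \S\ref{ssec:gen} is obtained from the windows of Halpern-Leistner \cite{HL15} and Ballard--Favero--Katzarkov \cite{BFK19}. The estimate of its weights is Teleman's local cohomology argument \cite{Tel00}.
\end{enumerate}

\subsection{Structure of the paper}

Section \ref{sec:pre} contains preliminaries. Section \ref{sec:filtered} treats filtered Calabi--Yau algebras. Theorem \ref{thm:intromain} is proved in Section \ref{sec:main}, and the results on threefolds in Section \ref{sec:three}.

\begin{NaC}\leavevmode
\begin{itemize}
\item We work over $\bC$, with homological degrees. Functors and tensor products are derived. In chain level formulas we use semifree modules.
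\item \emph{Graded} refers to an additional weight grading, which causes no signs. Filtrations $F_\bullet$ are increasing, exhaustive and bounded below. Graded and filtered dg-algebras have weights $\geq0$. We write $\bar M=\gr M$.
\item For a bimodule $M$ over $R$ we put $M^\vee=\RHom_{R^e}(M,R^e)$.
\item A dg-algebra is \emph{of finite type} if it is homotopically finitely presented. This property is Morita invariant and implies smoothness \cite{TV07}. It holds for $\Perf(X)$ when $X$ is a smooth variety \cite{Efi20}.
\item A \emph{derived critical locus} is that of a function on a derived locally Artin stack, locally of finite presentation.
\end{itemize}
\end{NaC}

\section{Preliminaries}\label{sec:pre}

\subsection{Negative cyclic homology}

For a dg-algebra $B$, let $C(B)$ be the reduced normalized Hochschild complex of $\bC e\oplus B$, where $e$ is an adjoined unit. It computes $\HH(B)$ and is spanned by the words
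\[
a_0[a_1|\cdots|a_p]\quad(p\geq0),\qquad e[a_1|\cdots|a_p]\quad(p\geq1)
\]
in letters $a_j\in B$. We write $b$ for its total differential. The Connes operator $\delta$ kills words of the second kind, and sends $a_0[a_1|\cdots|a_p]$ to the signed sum of the cyclic rotations of $e[a_0|\cdots|a_p]$. Negative cyclic homology is the homology of
\[
\CN(B)=(C(B)[[u]],\ \partial=b+u\delta).
\]
The image $D(B)=\delta C(B)$ consists of the rotation invariant combinations of words of the second kind. It is a subcomplex of $\CN(B)$. For graded or filtered $B$ we put $\CN(B)_w=C(B)_w[[u]]$ or $F_w\CN(B)=(F_wC(B))[[u]]$.

\begin{lem}\label{lem:good}
Let $B$ be graded and $w>0$. Then $D(B)_w\to\CN(B)_w$ is a quasi-isomorphism, and $\delta\colon\HH_{i-1}(B)_w\to\HC^-_i(B)_w$ is surjective.
\end{lem}

\begin{proof}
This is Goodwillie's argument; see \cite[\S4.1]{Lod98}. By the Cartan homotopy formula, $u$ times the action of a derivation is null-homotopic. The Euler derivation shows that $u$ acts by zero on $\HC^-(B)_w$. The Connes exact sequence gives the second claim. It also follows that the periodic complex is acyclic in weight $w$. Now $\delta$ identifies the shifted Connes complex $C^\lambda(B)[1]$ with $D(B)$, and the inclusion represents the map $\HC(B)[1]\to\HC^-(B)$ whose cone is the periodic complex.
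\end{proof}

\subsection{Witt groups of bimodules}\label{ssec:witt}

For perfect $R$-bimodules $M,N$, a class in
\[
H_n(M\otimes_{R^e}N)=\Hom(M^\vee[n],N)
\]
is \textbf{nondegenerate} if it is an isomorphism. Let $\Sym^2M$ be the part of $M\otimes_{R^e}M$ invariant under the flip. A \textbf{Poincar\'e bimodule} of degree $n$ is a perfect bimodule $T$ with a nondegenerate class $q\in H_n(\Sym^2T)$.

Given an exact triangle $L\to T\to P$ of perfect bimodules, let $K$ be the fibre of $\Sym^2T\to\Sym^2P$. Projecting the first factor gives a map $K\to P\otimes_{R^e}L$. A \textbf{Lagrangian} is such a triangle together with a lift $\ell\in H_n(K)$ of $q$ whose image in $H_n(P\otimes_{R^e}L)$ is nondegenerate. Let $\Wt_n(R)$ be the group of Poincar\'e bimodules modulo those having a Lagrangian. It is the Witt group of $\Perf(R^e)$ with the duality $M\mapsto M^\vee[n]$.

We use the following facts on the Witt group of a $\bC$-linear pretriangulated dg-category $\cD$ with duality \cite{Bal00,Lur11}.
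\begin{enumerate}
\item[(W1)] A Poincar\'e object with zero Witt class has a Lagrangian.
\item[(W2)] A thick subcategory $\cD_0$ stable under the duality gives a long exact localization sequence, containing $\Wt(\cD_0)\to\Wt(\cD)\to\Wt(\cD/\cD_0)$.
\item[(W3)] Let $\cD=\langle\cD_-,\cD_0,\cD_+\rangle$ be a semiorthogonal decomposition such that the duality preserves $\cD_0$ and exchanges $\cD_\pm$. Then $\Wt(\cD_0)\to\Wt(\cD)$ is surjective.
\end{enumerate}
The last fact follows from (W2), since in $\cD/\cD_0$ the decomposition triangle of a Poincar\'e object is a Lagrangian.

The group $\Wt_n(R)$ depends only on $\Perf(R)$ and is covariant for dg-functors. If $\Perf(R)\simeq\Perf(Z)$ for a smooth variety $Z$, we denote it by $\Wt_n(Z)$. Let $\tau$ be the exchange of the factors of $Z\times Z$. Then $\Perf(R^e)\simeq\Perf(Z\times Z)$ and
\[
M\otimes_{R^e}N\simeq R\Gamma(Z\times Z,M\otimes\tau^*N),
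\]
with the flip induced by $\tau$. Thus $\Wt_n(Z)$ is a Witt group of the variety with involution $(Z\times Z,\tau)$.

A \textbf{left $n$-Calabi--Yau structure} on a smooth dg-algebra $B$ is a class $\xi\in\HC^-_n(B)$ whose image in $\HH_n(B)=H_n(B\otimes_{B^e}B)$ is nondegenerate. The flip acts trivially on Hochschild homology \cite[Appendix C]{VdB15}. Hence $\xi$ makes the diagonal a Poincar\'e bimodule, with a class $\sigma(B)\in\Wt_n(B)$. For a Calabi--Yau variety, $\Omega\in H^0(X,\omega_X)\cong\HC_n^-(\Perf(X))$ is a left Calabi--Yau structure \cite[\S5]{BD19}. This defines $\sigma(X)\in\Wt_n(X)$.

\subsection{Deformed Calabi--Yau completion}\label{ssec:comp}

Let $A$ be smooth, and let $\theta$ be a semifree model of $A^\vee[n-1]$. Write $C(A,M)=\bigoplus_pM\otimes A[1]^{\otimes p}$ for the Hochschild complex with coefficients in $M$. Choose a cycle $\kappa\in C(A,\theta)$ of degree $n-1$ which corresponds to the identity of $\theta$.

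A closed bimodule map $c\colon\theta\to A$ of degree $-1$ defines the dg-algebra $\Pi=(T_A\theta,d+c)$. Regard $\kappa$ as a chain in $C(\Pi)$. Then $c_\natural=b\kappa$ lies in $C(A)$ and is the Hochschild cycle corresponding to $c$. A negative cyclic lift of it has the form
\[
\tilde c=c_\natural-uh,\qquad h\in\CN(A),\quad\partial h=\delta c_\natural.
\]
The completion $\Pi_n(A,\tilde c)$ is $\Pi$ equipped with the cycle
\begin{equation}\label{eq:eta}
\eta=\delta\kappa+h\in\CN(\Pi).
\end{equation}

This is the structure used in \cite[\S5.2]{BCS20} and \cite[\S3.4]{KM21}. There $\Pi$ is the homotopy pushout of the two maps $T_A(\theta[-1])\to A$ given by $0$ and $c$, and the class is the difference of two null-homotopies of the canonical class of $T_A(\theta[-1])$. Resolve the first map by the tensor algebra of the cone of the identity of $\theta[-1]$. The two null-homotopies become $-\delta\kappa$ and $h$, which gives \eqref{eq:eta}. The choice of overall sign is immaterial, since $\theta\mapsto-\theta$ trades it for the sign of $\tilde c$.

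By \cite{Yeu16,BCS20}, $\Pi$ is smooth and $\eta$ is a left $n$-Calabi--Yau structure. Up to equivalence the pair depends only on the class of $\tilde c$.

\begin{prop}\label{prop:nec}
We have $\sigma(\Pi_n(A,\tilde c))=0$.
\end{prop}

\begin{proof}
Filter $\Pi$ by tensor length. Let $\cD$ be the category of perfect filtered bimodules, with the duality $M\mapsto M^\vee[n]$ followed by raising weights by one. The exact sequence
\[
0\to\Pi\otimes_A\theta\otimes_A\Pi\to\Pi\otimes_A\Pi\to\Pi\to0
\]
shows that $\Pi\in\cD$. The cycle $\eta$ lies in $F_1$, and its image $\delta\kappa$ in $\gr_1$ is the Calabi--Yau structure of the undeformed completion $\gr\Pi$. So the symmetrization of the Hochschild class of $\eta$ makes $\Pi$ a Poincar\'e object of $\cD$. Its class maps to $\sigma(\Pi)$.

There are no maps from a free bimodule generated in weight $j$ to one generated in weight $j'>j$. The free bimodules with $j\leq0$ and with $j\geq1$ therefore generate the two parts of a semiorthogonal decomposition. The duality exchanges them, so $\Wt(\cD)=0$ by (W3).
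\end{proof}

\section{Deformed Calabi--Yau completion and filtered algebras}\label{sec:filtered}

\subsection{The bar construction}

Let $B$ be a graded dg-algebra, $R=B_0$, and $\epsilon\colon B\to R$ the projection. Put
\[
\sT(B)=\bigoplus_{p\geq0}R\otimes B[1]^{\otimes p}\otimes R
\]
with the bar differential. This semifree $R$-bimodule computes $R\otimes_BR$, the base change of the diagonal along $\epsilon$. Let $\sT_i(B)$ be its part of weight $i$. Thus $\sT_0$ is the bar resolution of $R$.

\begin{lem}\label{lem:bar}
Let $\phi\colon B'\to B$ be a map of graded dg-algebras which is the identity in weight zero and a quasi-isomorphism in weights $<i$, where $i\geq1$. Then $\sT_j(\phi)$ is a quasi-isomorphism for $j<i$, and there is a natural equivalence $\cone\sT_i(\phi)\simeq\cone(\phi_i)[1]$.
\end{lem}

\begin{proof}
Compute $R\otimes_BR$ by the derived bar construction relative to $R$. Its part of weight $j\geq1$ has a finite filtration with quotients the sums of the
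\[
B_{j_1}[1]\otimes_R\cdots\otimes_RB_{j_p}[1],\qquad j_1+\dots+j_p=j,\quad j_l\geq1,
\]
for fixed $p$. The terms with $p\geq2$ involve only weights $<j$.
\end{proof}

Base change gives a map $B\otimes_{B^e}B\to\sT(B)\otimes_{R^e}\sT(B)$. With $\epsilon(e)=1$, it is represented on $C(B)$ by deconcatenation:
\begin{equation}\label{eq:gamma}
\gamma(a_0[a_1|\cdots|a_p])=\sum_{j=0}^p\epsilon(a_0)[a_1|\cdots|a_j]\otimes[a_{j+1}|\cdots|a_p].
\end{equation}
The formula shows that $\gamma$ maps $D(B)$ into $\Sym^2\sT(B)$.

Suppose that $B$ is smooth and has a left $n$-Calabi--Yau structure of weight $w$. Then $\sT(B)$ is a Poincar\'e bimodule whose form has weight $w$. So every $\sT_i(B)$ is perfect, and the form is a sum of isomorphisms
\begin{equation}\label{eq:dual}
\sT_i(B)^\vee[n]\xrightarrow{\ \sim\ }\sT_{w-i}(B),\qquad i\in\bZ.
\end{equation}
The sum of the terms with $i\neq w/2$ is hyperbolic. Hence $\epsilon_*\sigma(B)\in\Wt_n(R)$ is zero for odd $w$, and is the class of $\sT_{w/2}(B)$ for even $w$.

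\subsection{Filtered Calabi--Yau algebras}

\begin{thm}\label{thm:filtered}
Let $B$ be a filtered dg-algebra with $\bar B$ of finite type, and put $R=F_0B$. Let $w\geq1$, and let $\xi\in H_n(F_w\CN(B))$ be a class whose image $\bar\xi\in\HC^-_n(\bar B)_w$ is a left Calabi--Yau structure. Assume that $\epsilon_*\sigma(\bar B)=0$ in $\Wt_n(R)$, which is automatic for odd $w$.

Then there are a finite type dg-algebra $A$, a class $\tilde c\in\HC^-_{n-2}(A)$ and a quasi-isomorphism $\Pi_n(A,\tilde c)\to B$ sending $\eta$ to $\xi$. If $B$ is graded and $\xi$ is homogeneous of weight $w$, we can take $\tilde c=\delta W$ with $W\in\HH_{n-3}(A)$.
\end{thm}

\begin{proof}
Put $m=w/2$. If $w$ is even, put $T=\sT_m(\bar B)$ and use (W1) to choose a Lagrangian $L\to T\to P$, with its class $\ell\in H_n(K)$. Note that $R$ is of finite type, being a retract of $\bar B$.

\smallskip
\emph{Step 1: construction of $A$.}
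Let $A'\to B$ be a filtered map which is the identity on $F_0$, and let $i\geq1$. Consider a semifree $R$-bimodule $M$ and a map
\begin{equation}\label{eq:cell}
M\to\cone(F_iA'\to F_iB).
\end{equation}
Adjoin $M$ freely to $A'$ over $R$, in weight $i$. One component of \eqref{eq:cell} defines the differential of the resulting algebra $A''$, and the other extends $A'\to B$ to $A''$. This leaves $F_{i-1}$ unchanged, and $F_iA''/F_iA'=M$. There is an exact sequence of filtered bimodules
\begin{equation}\label{eq:cellseq}
0\to A''\otimes_RM\otimes_RA''\to A''\otimes_{A'}A''\to A''\to0.
\end{equation}
So the cone of $\sT(\bar A')\to\sT(\bar A'')$ is $M[1]$, placed in weight $i$. If $A'$ is of finite type and $M$ is perfect, then $A''$ is of finite type, since it is the homotopy pushout of $R\leftarrow T_R(M[-1])\to A'$.

Start from $R$ and perform this construction for $i=1,\dots,\lfloor m\rfloor$ in turn. Inductively, before stage $i$ the map to $B$ is a quasi-isomorphism in weights $<i$, and the bar construction is acyclic in weights $\geq i$. By Lemma \ref{lem:bar}, the target of \eqref{eq:cell} is then $\sT_i(\bar B)[-1]$. For $i<m$ we take \eqref{eq:cell} to be a quasi-isomorphism. For $i=m$ we take it to be $L[-1]\to T[-1]$.

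We obtain a filtered dg-algebra $A$ of finite type, and a map $A\to B$ which is a quasi-isomorphism in weights $<m$. For even $w$, the naturality in Lemma \ref{lem:bar} identifies $\sT_m(\bar A)\to\sT_m(\bar B)$ with $L\to T$.

Now continue from $A$ through all integers $i\geq m$, taking \eqref{eq:cell} to be a quasi-isomorphism each time. The union is filtered quasi-isomorphic to $B$, and we replace $B$ by it. Then $A\subset B$ carries the induced filtration, and the $A$-bimodule $Q=B/A$ has weights $\geq m$. For even $w$ we use the models $L=\sT_m(\bar A)$ and $P=T/L$.

By \eqref{eq:cellseq}, the diagonal of $A$ is an iterated extension of bimodules induced from perfect $R$-bimodules of weights $\leq m$. Let $\theta$ be a semifree filtered model of $A^\vee[n-1]$ with weights raised by $w$. Dualizing the extension, we can choose $\theta$ in weights $\geq m$. The canonical cycle $\kappa$ lies in $F_wC(A,\theta)$. Since $A$ is a perfect filtered bimodule, the map $s\mapsto s_*\kappa$ is a bijection
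\begin{equation}\label{eq:univ}
\Hom(\theta,Q)\xrightarrow{\ \sim\ }H_{n-1}(F_wC(A,Q)),
\end{equation}
where $\Hom$ is taken in the filtered derived category.

\smallskip
\emph{Step 2: linear chains.}
Let $C'(B)\subset C(B)$ be spanned by the words with at most one letter outside $A$; the symbol $e$ is not counted as a letter. This subspace is preserved by $b$ and $\delta$. Put $\CN'(B)=C'(B)[[u]]$ and $D'(B)=D(B)\cap C'(B)$, and use the same notation for $\bar A\subset\bar B$.

The quotient $C'(B)/C(A)$ is the part linear in $Q$ of the Hochschild complex of the trivial square-zero extension $A\oplus Q$. Lemma \ref{lem:good}, for the grading by the number of letters in $Q$, gives a quasi-isomorphism
\begin{equation}\label{eq:symbol}
\delta\colon F_wC(A,Q)[1]\xrightarrow{\ \sim\ }F_w\CN'(B)/F_w\CN(A).
\end{equation}
Indeed, it suffices to check this on each $\gr_j$ with $j\leq w$, where the lemma applies to $\bar A\oplus\bar Q$. Together with the lemma for $\bar A$, this also shows that $D'(\bar B)_w\to\CN'(\bar B)_w$ is a quasi-isomorphism.

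By \eqref{eq:symbol} and \eqref{eq:univ}, a class $\xi'\in H_n(F_w\CN'(B))$ determines a filtered map $s\colon\theta\to Q$, which we call its symbol.

\smallskip
\emph{Step 3: the class $\xi$ lifts to such a class $\xi'$, and for even $w$ the lift can be chosen so that $\bar s_m\colon\bar\theta_m\to\bar Q_m$ is a quasi-isomorphism.}

Two letters of $Q$ have total weight at least $w$, and more than $w$ if $w$ is odd. Hence $F_{w-1}C'(B)=F_{w-1}C(B)$. For odd $w$ we also have $F_wC'(B)=F_wC(B)$, and there is nothing to prove.

Let $w$ be even. The component of weight $(m,m)$ of \eqref{eq:gamma} gives the right-hand maps in the commutative diagram
\begin{equation}\label{eq:diagram}
\begin{CD}
F_w\CN'(B) @>>> \CN'(\bar B)_w @<\sim<< D'(\bar B)_w @>>> K\\
@VVV @VVV @VVV @VVV\\
F_w\CN(B) @>>> \CN(\bar B)_w @<\sim<< D(\bar B)_w @>>> \Sym^2T.
\end{CD}
\end{equation}
Here $K$ is the kernel of the surjection $\Sym^2T\to\Sym^2P$. We claim that the horizontal maps induce quasi-isomorphisms between the cokernels of the vertical inclusions. For the first two squares this follows from what we have just said.

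For the third square put $N=\bar Q_m[1]$, so that $P=\sT_0\otimes_RN\otimes_R\sT_0$. The quotient $D(\bar B)_w/D'(\bar B)_w$ consists of the invariant combinations of words with two letters in $\bar Q_m$ and all other letters in $R$. Reading such a word from one of its two special letters identifies this quotient with $\Sym^2(N\otimes_R\sT_0)$. A rotation of the word, followed by a cut into two parts of weight $m$, amounts to one cut in each of the two strings of letters from $R$. So the map to $\Sym^2P$ applies the deconcatenation $\sT_0\to\sT_0\otimes_R\sT_0$ to both strings. Deconcatenation is a homotopy equivalence of bimodules, and the claim follows.

The bottom row of \eqref{eq:diagram} sends $\xi$ to the form of $T$, and $\ell$ lifts this form. The Mayer--Vietoris sequence therefore gives a class $\xi'$ mapping both to $\xi$ and to $\ell$.

Consider the composite
\[
D'(\bar B)_w\to K\to P\otimes_{R^e}L\xrightarrow{\ \sim\ }N\otimes_{R^e}L.
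\]
The last map keeps the words of length one in $P$. So for homogeneous $x\in\bar B$ and $a_j\in\bar A$, the composite sends $\delta(x[a_1|\cdots|a_p])$ to $[x]\otimes[a_1|\cdots|a_p]$ if $x$ has weight $m$, and to zero otherwise. The image of $\xi'$ is thus the suspension of $(\bar s_m\otimes1)(\kappa_m)$, where $\kappa_m\in\bar\theta_m\otimes_{R^e}L$ is the $(m,m)$-component of the base change of $\bar\kappa$ to $R$.

Duals of perfect bimodules commute with base change, and $m$ is the lowest possible weight of $\theta$. Hence $\kappa_m$ identifies $L^\vee[n-1]$ with $\bar\theta_m$. On the other hand, the image of $\xi'$ is the image of $\ell$, which is nondegenerate. So $\bar s_m$ is a quasi-isomorphism.

\smallskip
\emph{Step 4: the comparison map.}
Since $\theta$ is semifree, $s$ lifts to a filtered bimodule map $\tilde s\colon\theta\to B$ which need not commute with the differentials. Then $c=d\tilde s-\tilde sd$ is a closed filtered map $\theta\to A$ of degree $-1$, and $\tilde s$ defines a map of filtered dg-algebras
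\[
\phi\colon\Pi=(T_A\theta,d+c)\to B.
\]
By the definition of $s$, the images of $\xi'$ and $\phi(\delta\kappa)$ in the target of \eqref{eq:symbol} are homologous. Thus $\xi'$ is represented by a cycle $\phi(\delta\kappa)+h$ with $h\in F_w\CN(A)$. The cycle condition says that $\partial h=\delta c_\natural$. So $\tilde c=c_\natural-uh$ is a negative cyclic lift, and $\phi$ sends the cycle $\eta$ of \eqref{eq:eta} to a representative of $\xi$.

\smallskip
\emph{Step 5: $\phi$ is a quasi-isomorphism.}
The graded algebra $\bar\Pi$ is a deformed completion of $\bar A$, and $\bar\eta=\delta\bar\kappa+\bar h$ is its Calabi--Yau structure. This structure has weight $w$ and maps to $\bar\xi$.

The map $\bar\phi$ is a quasi-isomorphism in weights $\leq m$. In weights $<m$ both sides equal $\bar A$, and in weight $m$ we apply Step 3. By Lemma \ref{lem:bar}, $\sT_i(\bar\phi)$ is a quasi-isomorphism for all integers $i\leq m$, trivially so for $i<0$. The isomorphism \eqref{eq:dual} for $\bar B$ factors as
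\[
\sT_i(\bar B)^\vee[n]\to\sT_i(\bar\Pi)^\vee[n]\xrightarrow{\ \sim\ }\sT_{w-i}(\bar\Pi)\to\sT_{w-i}(\bar B).
\]
For $i\leq m$ the first map is an isomorphism, hence so is the last. Therefore $\sT(\bar\phi)$ is a quasi-isomorphism in every weight. By Lemma \ref{lem:bar} and induction on the weight, so is $\bar\phi$, and then so is $\phi$.

If $B$ is graded and $\xi$ is homogeneous, the same proof applies with homogeneous maps, and with the part of weight $i$ in place of $F_i$. Then $\tilde c$ has weight $w>0$, and Lemma \ref{lem:good} gives $W$.
\end{proof}

\section{Deformed Calabi--Yau completion and contracting actions}\label{sec:main}

\subsection{A generator with nonnegative weights}\label{ssec:gen}

Let $U$ be a smooth quasi-projective variety with a contracting action. Embed it equivariantly in a projective space $\bP(\bigoplus_aH_a)$, where $t$ acts on $H_a$ by $t^a$. Each component $Z_i$ of the fixed locus lies in some $\bP(H_{\mu_i})$. Number the components so that $\mu_1\leq\mu_2\leq\cdots$.

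The attracting set $S_i$ of $Z_i$ is smooth, and the limit map $p_i\colon S_i\to Z_i$ is a bundle of affine spaces \cite{BB73}. The limit of a point is its lowest nonzero component. Hence $U_i=S_1\cup\dots\cup S_i$ is open, and $j_i\colon S_i\to U_i$ is a closed immersion. Let $N_i$ be its normal bundle.

We grade sections by the pullback action, so that $p_{i*}\cO_{S_i}$ has weights $\geq0$ and weight zero part $\cO_{Z_i}$. Then $N_i|_{Z_i}$ has positive weights. Let $\nu_i\geq0$ be the weight of its determinant.

We use the window theorem \cite[Lemma 2.9, Theorem 2.10]{HL15} in the following form. Given $\nu_l$ consecutive integers, every equivariant perfect complex on $U_{l-1}$ extends to one on $U_l$ whose restriction to $Z_l$ has its weights among these integers.

\begin{prop}\label{prop:gen}
There is an equivariant perfect complex $\cG$ which generates $\Perf(U)$ and such that $\REnd(\cG)$ has weights $\geq0$. For $R=\REnd(\cG)_0$, the category $\Perf(R)$ has a semiorthogonal decomposition with components $\Perf(Z_i)$.
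\end{prop}

\begin{proof}
Choose a generator $G_i$ of $\Perf(Z_i)$, placed in weight zero. The restriction of $j_{i*}p_i^*G_i$ to $Z_i$ is an iterated extension of the complexes $G_i\otimes\wedge^aN_i^\vee[a]$, so it has weights in $[-\nu_i,0]$. Extend $j_{i*}p_i^*G_i$ successively to a complex $\cG_i$ on $U$ whose weights along $Z_l$ lie in $[-\nu_l,-1]$ for all $l>i$. Put $\cG=\bigoplus_i\cG_i$.

Since $p_i$ is affine, $p_i^*G_i$ generates $\Perf(S_i)$. Hence $\cG_i|_{U_i}$ generates the perfect complexes on $U_i$ supported on $S_i$. By descending induction, the $\cG_l$ with $l\geq i$ generate the perfect complexes supported on $U\setminus U_{i-1}$. So $\cG$ is a generator.

For an equivariant perfect complex $E$, the complex $R\Gamma(U,E)$ is an iterated extension of the $R\Gamma_{S_l}(U_l,E)$. Each of these has an exhaustive filtration whose quotients are shifts of
\[
R\Gamma(S_l,E|_{S_l}\otimes\det N_l\otimes\Sym^aN_l),\qquad a\geq0.
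\]
By the graded Nakayama lemma, a lower bound for the weights along $Z_l$ of a perfect complex on $S_l$ is also a lower bound for the weights of its cohomology. So $R\Gamma_{S_l}(U_l,E)$ has weights $\geq0$ if $E|_{Z_l}$ has weights $\geq-\nu_l$, and the same holds with both inequalities strict.

Take $E=\cG_i^\vee\otimes\cG_j$. Its weights along $Z_l$ are $\geq-\nu_l$, and strictly so when $l\neq i$. Thus $\RHom(\cG_i,\cG_j)$ has weights $\geq0$, and its weight zero part can be computed on $U_i$. That part vanishes for $j>i$, because $\cG_j|_{U_i}=0$.

For $j=i$, the complex $\REnd(j_{i*}p_i^*G_i)$ is an iterated extension of the complexes $\RHom_{S_i}(p_i^*G_i,p_i^*G_i\otimes\wedge^aN_i)[-a]$. Only $a=0$ contributes in weight zero. So $j_{i*}p_i^*$ induces an equivalence of $\REnd(G_i)$ with the weight zero part. This proves the last assertion.
\end{proof}

\subsection{Deformed local Calabi--Yau varieties}

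Let $X$ be deformed local, with family $\cX\to\bA^1$ and central fibre $X_0$. We write $t$ for the coordinate on $\bA^1$.

\begin{lem}\label{lem:special}
If $\sigma(X)=0$, then $\sigma(X_0)=0$.
\end{lem}

\begin{proof}
This is the usual specialization argument. Consider the smooth variety $\cX\times_{\bA^1}\cX$ with the involution $\tau$, and the inclusion $i$ of the invariant divisor $X_0\times X_0=\{t=0\}$. The relative diagonal and the relative volume form define a Witt class $\varsigma$ with $i^*\varsigma=\sigma(X_0)$.

The action identifies the complement of the divisor with $X\times X\times\Gm$. There $\varsigma$ is the pullback of $\sigma(X)$ with its form multiplied by a power of $t$. So the class $\langle t\rangle\varsigma$ vanishes on the complement. Its boundary in the localization sequence is the product of $\varsigma$ with the Koszul complex of $t$, that is, the transfer $i_*i^*\varsigma$.

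By Xie's d\'evissage theorem \cite[Theorem 1.3]{Xie20}, for an invariant regular closed subscheme of a regular scheme with involution over $\bZ[1/2]$, the transfer is an isomorphism onto the Witt groups with supports. Hence $i^*\varsigma=0$.
\end{proof}

\begin{thm}\label{thm:main}
For a deformed local Calabi--Yau variety $X$ of dimension $n$ and weight $w$, the following are equivalent.
\begin{enumerate}
\item There is a Morita equivalence $\Perf(X)\simeq\Pi_n(A,\tilde c)$ preserving the left Calabi--Yau structures, with $A$ smooth.
\item There is such an equivalence with $A$ of finite type.
\item $\sigma(X)=0$.
\end{enumerate}
These conditions hold if $w$ is odd. If they hold and $X$ is local, then in \textup{(2)} we can take $\tilde c=\delta W$ with $W\in\HH_{n-3}(A)$.
\end{thm}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{prop:nec}.

Apply Proposition \ref{prop:gen} to $\cX$. Choose a graded model $\cB$ of $\REnd(\cG)$ which is semifree over $\bC[t]$ and has weights $\geq0$. It is the Rees algebra of a filtered dg-algebra $B=\cB/(t-1)$, with $\bar B=\cB/t$. A generator restricts to a generator on a closed subscheme. So base change gives $\Perf(B)\simeq\Perf(X)$ and $\Perf(\bar B)\simeq\Perf(X_0)$. In particular $\bar B$ is of finite type.

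The complex $F_wC(B)$ is the weight $w$ part of the Hochschild complex of $\cB$ over $\bC[t]$. By the relative HKR theorem, its homology vanishes above degree $n$ and is $H^0(\cX,\omega_{\cX/\bA^1})_w$ in degree $n$. The Connes exact sequence gives
\[
H_n(F_w\CN(B))\cong H^0(\cX,\omega_{\cX/\bA^1})_w,
\]
compatibly with restriction to the fibres. So the relative volume form defines a class $\xi$ which induces the Calabi--Yau structures of both $X$ and $X_0$.

If $w$ is odd, Theorem \ref{thm:filtered} gives (2). If $\sigma(X)=0$, then $\sigma(\bar B)=0$ by Lemma \ref{lem:special}, and Theorem \ref{thm:filtered} again gives (2).

When $X$ is local, apply Proposition \ref{prop:gen} to $X$ itself. Then $B=\REnd(\cG)$ is graded and $\Omega$ defines a homogeneous class of weight $w$. The graded case of Theorem \ref{thm:filtered} gives the last assertion.
\end{proof}

\begin{cor}\label{cor:torsor}
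Let $Y$ be a smooth quasi-projective variety, $N$ a vector bundle of rank $r$ with $\det N\cong\omega_Y$, and $\pi\colon X\to Y$ an $N$-torsor. Suppose that $N$ has a subbundle $N'$ of odd rank $r'$, possibly $N'=N$. Then $\Perf(X)$, with its natural Calabi--Yau structure, is a deformed Calabi--Yau completion of a finite type dg-algebra.
\end{cor}

\begin{proof}
Filter $\pi_*\cO_X$ multiplicatively, placing $\cO_Y$ in $F_0$, the affine-linear functions on $X/N'$ in $F_2$, and all affine-linear functions in $F_3$. The Rees algebra is locally a polynomial algebra over $\cO_Y[t]$, with $r-r'$ variables of weight $2$ and $r'$ variables of weight $3$. Its relative spectrum exhibits $X$ as deformed local of odd weight $2r+r'$.
\end{proof}

\subsection{Detecting the obstruction}

\begin{prop}\label{prop:detect}
Let $X$ be a local Calabi--Yau variety with fixed components $Z_i$. Then $\sigma(X)=0$ if and only if $\Psi_*\sigma(X)=0$ in $\Wt_n(Z_i)$ for every $i$ and every dg-functor $\Psi\colon\Perf(X)\to\Perf(Z_i)$.
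\end{prop}

\begin{proof}
Only the sufficiency needs proof. Take $B=\REnd(\cG)$ and $R=B_0$ as in Proposition \ref{prop:gen}. Let $\iota_i$ and $\rho_i$ be the inclusion of and the projection to the component $\Perf(Z_i)$ of $\Perf(R)$.

The category $\Perf(R^e)$ is generated by the subcategories $\cD_{ij}=\Perf(Z_i)^{\mathrm{op}}\otimes\Perf(Z_j)$, and the duality exchanges $\cD_{ij}$ and $\cD_{ji}$. Maps from $\cD_{ij}$ to $\cD_{i'j'}$ vanish unless $i\leq i'$ and $j\geq j'$. Grouping by the sign of $j-i$ gives a decomposition as in (W3), whose middle term is the orthogonal sum of the $\cD_{ii}$. Hence
\[
\epsilon_*\sigma(B)=\sum_i\iota_{i*}\sigma_i\qquad\text{for some }\sigma_i\in\Wt_n(Z_i).
\]
Applying $\rho_i$ gives $\sigma_i=\rho_{i*}\epsilon_*\sigma(B)$, which is zero by assumption. So $\epsilon_*\sigma(B)=0$. Theorem \ref{thm:filtered} and Proposition \ref{prop:nec} give $\sigma(X)=0$.
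\end{proof}

Let $Z$ be smooth and projective. The dg-functors $\Psi\colon\Perf(X)\to\Perf(Z)$ are the integral transforms whose kernels $E\in\Perf(X\times Z)$ have proper support \cite[\S3]{BNP17}. Let $E_1,E_2$ be the two pullbacks of $E$ to $X\times Z\times Z$, and put
\[
\cH(E)=\mathrm{pr}_{Z\times Z*}(E_1^\vee\otimes E_2).
\]
Its fibre at $(z,z')$ is $\RHom_X(E_z,E_{z'})$. By Grothendieck duality, the opposite functor $F\mapsto\Psi(F^\vee)^\vee$ has kernel $E^\vee[n]$. Therefore
\begin{equation}\label{eq:kernel}
\Psi_*\sigma(X)\text{ is represented by a Poincar\'e structure on }\cH(E)[n].
\end{equation}

\begin{ex}\label{ex:parity}
The group $\Wt_n(\mathrm{pt})$ is $\bZ/2$ if $4$ divides $n$ and is zero otherwise. In all cases the class of a Poincar\'e complex is detected by the parity of its Euler characteristic. So $\sigma(X)=0$ forces $\chi(E,E)$ to be even for every compactly supported perfect complex $E$. If $X$ is local with finitely many fixed points, this condition is also sufficient, by Proposition \ref{prop:detect}.

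For $X=T^*Y$ with $Y$ projective, the zero section has $\chi(\cO_Y,\cO_Y)=\sum_p(-1)^p\chi(\Omega_Y^p)$, the topological Euler number of $Y$. When this number is odd, $\Perf(T^*Y)$ is not a deformed Calabi--Yau completion.
\end{ex}

\section{Application to local Calabi--Yau threefolds}\label{sec:three}

Let $H$ be a torsion-free integral Hodge structure of odd weight $k$. A \textbf{Hodge form} on $H$ is a morphism $H\otimes H\to\bZ(-k)$. An alternating Hodge form is \textbf{split} if it equals $\beta-\beta^{\mathrm t}$ for a Hodge form $\beta$, where $\beta^{\mathrm t}$ is the transpose.

Pullbacks of split forms are split. An alternating Hodge form on a direct sum is split if its restrictions to the summands are split: use its upper triangular blocks for the remaining part of $\beta$.

\subsection{The Witt group of the square of a curve}

Let $Z$ be a smooth projective curve and $\Sigma=Z\times Z$. A line bundle on $\Sigma$ is a \textbf{norm} if it is isomorphic to some $M\otimes\tau^*M$. For a line bundle $\cL$, define a form on $H_1(Z,\bZ)$ by $\beta_\cL(\alpha,\alpha')=\langle c_1(\cL),\alpha\times\alpha'\rangle$.

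\begin{lem}\label{lem:norm}
A line bundle $\cL$ with $\tau^*\cL\cong\cL$ is a norm if and only if $\beta_\cL$ is split.
\end{lem}

\begin{proof}
We have $\beta_{\tau^*M}=-\beta_M^{\mathrm t}$, which gives one direction. By the Lefschetz $(1,1)$-theorem, every Hodge form is some $\beta_M$, and $\beta_M=0$ only if $M$ is an external product. So if $\beta_\cL$ is split, then $\cL$ differs by a norm from some $L_1\boxtimes L_2$. Invariance under $\tau$ gives $L_1\cong L_2$, so this product is a norm too.
\end{proof}

\begin{prop}\label{prop:curve}
A Poincar\'e object $T$ of degree $3$ on $(\Sigma,\tau)$ has zero class in $\Wt_3(Z)$ if and only if $\det T$ is a norm.
\end{prop}

\begin{proof}
A Lagrangian $L\to T\to\tau^*L^\vee[3]$ gives $\det T\cong\det L\otimes\tau^*\det L$. Hence the determinant modulo norms is an invariant of the Witt class.

For the converse, let $\cD^p\subset\Perf(\Sigma)$ consist of the complexes supported in codimension $\geq p$. We use this filtration as in \cite[\S\S5--7]{BW02}. The quotient $\cD^p/\cD^{p+1}$ is the bounded derived category of finite length modules at the points of codimension $p$. The duality sends a module in degree $j$ to a module in degree $3-p-j$.

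For $p=0$ and $p=2$ this is an odd shift of an exact duality on an abelian category, so the Witt group vanishes \cite[\S5]{BW02}. For $p=1$ we get the Witt group of the abelian category of modules in degree one. By d\'evissage \cite{QSS79}, this is a sum, over the $\tau$-invariant prime divisors $D$, of Witt groups of hermitian or skew-hermitian forms over $(\bC(D),\tau)$.

If $D\neq\Delta$, then $\tau$ acts nontrivially on $\bC(D)$. The norm to the fixed field is surjective by Tsen's theorem. So the summand is $\bZ/2$, detected by the length.

For $D=\Delta$, choose a uniformizer $\pi$ of the local ring $\cO$ with $\tau\pi=-\pi$. The simple object is $[\cO x\xrightarrow{\pi}\cO y]$, with $x$ of degree $2$ and $y$ of degree $1$. A symmetric element of degree $3$ has the form $v\,x\otimes y+\tau(v)\,y\otimes x$, and its differential is
\begin{equation}\label{eq:sign}
(v\pi-\tau(v\pi))\,y\otimes y.
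\end{equation}
For a cycle we have $\tau v=-v$, so $v$ is not a unit. Thus the simple object has no Poincar\'e structure, and the forms over $\bC(\Delta)$ are alternating. This summand is zero, and Poincar\'e objects have even length along $\Delta$.

For $T'\in\cD^1$, let $\dv T'$ be the divisor defined by the alternating sum of the lengths of its homology, so that $\det T'\cong\cO(\dv T')$. Using (W2), we have shown the following.
\begin{itemize}
\item Every class in $\Wt_3(Z)$ is represented by some $T'\in\cD^1$. The divisor $\dv T'$ is invariant and has even multiplicity along $\Delta$.
\item The class is zero if $\dv T'$ has even multiplicity along every invariant prime divisor.
\end{itemize}

Suppose that $\det T'$ is a norm. Then $\dv T'=D+\tau D+\dv(g)$ for a divisor $D$ and a rational function $g$. Since $\dv(g)$ is invariant and $\Sigma$ is projective, $\tau g=\pm g$. The order of $g$ along $\Delta$ is even, so $\tau g=g$. Choose a divisor $D'$ with $\dv(g)+D'+\tau D'\geq0$, and consider
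\[
T''=[\cO(-D')\xrightarrow{\ g\ }\cO(\tau D')]
\]
in degrees $2$ and $1$. By \eqref{eq:sign} with $g$ in place of $\pi$, the element $x\otimes y+y\otimes x$ is a Poincar\'e structure on $T''$. The term of degree one is a Lagrangian. Since $\dv(T'\oplus T'')=(D-D')+\tau(D-D')$, the class of $T'\oplus T''$ is zero. Hence so is the class of $T'$.
\end{proof}

\subsection{The intersection form}

Let $X$ be a semiprojective local Calabi--Yau threefold, and let $I$ be the intersection form on $H^3_c(X,\bZ)$. We use the notation of \S\ref{ssec:gen} with $U=X$. Let $d_i$ be the relative dimension of $S_i\to Z_i$. Since the tangent weights along $Z_i$ add up to $w>0$, we have $d_i\geq1$.

Let $S_i^-$ be the set of points with a limit in $Z_i$ as $t\to\infty$. Let $V_i\subset X\times Z_i$ be the closure of the graph of $S_i^-\to Z_i$. It is proper, because $\bigcup_iS_i^-$ is proper \cite[Corollary 1.2.2]{HRV15}. We need the following standard form of the Bia{\l}ynicki-Birula decomposition.

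\begin{lem}\label{lem:BB}
The correspondences $[V_i]$ induce isomorphisms of Hodge structures
\[
\bigoplus_iH^{a-2d_i}(Z_i,\bZ)(-d_i)\xrightarrow{\ \sim\ }H^a_c(X,\bZ).
\]
In particular $H^0_c(X,\bZ)=H^1_c(X,\bZ)=0$ and $H^3_c(X,\bZ)\cong\bigoplus_{d_i=1}H^1(Z_i,\bZ)(-1)$.
\end{lem}

\begin{proof}
In the projective embedding, a point of the closure of $S_i^-$ has components only in the $H_a$ with $a\leq\mu_i$. It lies in $S_i^-$ if its component in $H_{\mu_i}$ is nonzero. So this closure lies in $U_i$ and meets $S_i$ exactly in $Z_i$, transversally. Hence $[V_i]$ maps to $H_c^a(U_i)$, and its composite with restriction to $H^a_c(S_i)$ is the Thom isomorphism. Conclude by induction, using the long exact sequence of $U_{i-1}\subset U_i\supset S_i$.
\end{proof}

Let $Z$ be a smooth projective curve, and let $E\in\Perf(X\times Z)$ have proper support. Its Chern classes lie in $H_c^*(X\times Z,\bZ)$. By Lemma \ref{lem:BB}, $c_1(E)$ is pulled back from $X$. So the $(3,1)$-K\"unneth component of $\mathrm{ch}_2(E)=\frac12c_1(E)^2-c_2(E)$ is integral. It defines a map
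\[
\lambda_E\colon H_1(Z,\bZ)\to H^3_c(X,\bZ),
\]
which is a morphism of Hodge structures up to a Tate twist.

\begin{lem}\label{lem:GRR}
The line bundle $\det\cH(E)$ is a norm if and only if $\lambda_E^*I$ is split.
\end{lem}

\begin{proof}
Serre duality shows that $\det\cH(E)$ is $\tau$-invariant. By Grothendieck--Riemann--Roch,
\[
\mathrm{ch}\,\cH(E)=\int_X\mathrm{ch}(E_1^\vee)\,\mathrm{ch}(E_2)\,\mathrm{td}(X).
\]
A contribution to $H^1(Z)\otimes H^1(Z)$ involves a product of two odd classes in $H^*_c(X)$. Since $H^1_c(X)=0$, both have degree three. Thus $\beta_{\det\cH(E)}=\pm\lambda_E^*I$, and Lemma \ref{lem:norm} applies.
\end{proof}

\subsection{Existence of a global critical chart}

We recall a result of Bozec--Calaque--Scherotzke \cite[Corollary 6.19]{BCS20}, in the form stated in \cite[\S5.2]{KM21}. If $A$ is of finite type and $W\in\HH_0(A)$, then $W$ defines a function $f$ on the moduli stack of objects $\fM_A$, and $\fM_{\Pi_3(A,\delta W)}\simeq\Crit(f)$ as $-1$-shifted symplectic stacks.

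\begin{thm}\label{thm:three}
For a semiprojective local Calabi--Yau threefold $X$, the following are equivalent.
\begin{enumerate}
\item The conditions of Theorem \ref{thm:main} hold.
\item There are a finite type dg-algebra $A$ and a function $f$ on $\fM_A$ such that $\fM_X\simeq\Crit(f)$ as $-1$-shifted symplectic stacks.
\item The derived stack $\fC_X$ is an open substack of some derived critical locus.
\item The form $I$ is split.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2) follows from the last assertion of Theorem \ref{thm:main} and the result just recalled. (2)$\Rightarrow$(3) is clear.

\smallskip
(3)$\Rightarrow$(4). The tangent complex of a derived critical locus lies in a triangle
\begin{equation}\label{eq:triangle}
\cV^\vee[-1]\to\mathbb T\to\cV,
\end{equation}
where the perfect complex $\cV$ is the pullback of the tangent complex of the ambient stack. So we have such a triangle on $\fC_X$.

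Let $Z$ be a smooth projective curve, and let $E$ be a $Z$-flat sheaf on $X\times Z$ with proper support. The family $E_1\oplus E_2$, together with the scalings of its two summands, defines a map
\[
g\colon Z\times Z\times B\Gm^2\to\fC_X.
\]
Up to isomorphism, $g$ is invariant under the simultaneous exchange of the two copies of $Z$ and the two copies of $\Gm$. Let $\cV'$ be the summand of $g^*\cV$ of weight $(-1,1)$. The summand of weight $(1,-1)$ is then $\tau^*\cV'$.

The tangent complex at a sheaf $F$ is $\RHom(F,F)[1]$. So the part of \eqref{eq:triangle} of weight $(-1,1)$ is
\[
(\tau^*\cV')^\vee[-1]\to\cH(E)[1]\to\cV'.
\]
Taking determinants shows that $\det\cH(E)$ is a norm. By Lemma \ref{lem:GRR}, $\lambda_E^*I$ is split.

It suffices to show that $I$ is split on each summand $H^1(Z_i,\bZ)(-1)$ with $d_i=1$. Suppose that $Z_i$ is a curve. Then $V_i$ is an integral surface dominating $Z_i$, so $E=\cO_{V_i}$ is flat over $Z_i$. As $\mathrm{ch}_2(E)=[V_i]$, the map $\lambda_E$ is the inclusion of this summand, and the claim follows.

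Suppose that $Z_i$ is a surface. Its normal bundle is $\omega_{Z_i}$, and Wu's formula gives
\[
I(\alpha,\alpha')=\int_{Z_i}c_1(\omega_{Z_i})\,\alpha\alpha'\equiv\int_{Z_i}(\alpha\alpha')^2=0\pmod2.
\]
On this summand we can take $\beta=I/2$.

\smallskip
(4)$\Rightarrow$(1). Suppose first that some fixed component is a surface. Its normal weight is $w$. The group of $w$-th roots of unity then acts trivially on the tangent space at a fixed point, and hence on $X$. Dividing by it gives a contracting action of weight one, so (1) holds.

Otherwise every $Z_i$ is a point or a projective curve, and we apply Proposition \ref{prop:detect}. For a point we have $\Wt_3(\mathrm{pt})=0$. For a curve, let $E$ be the kernel of a functor $\Psi\colon\Perf(X)\to\Perf(Z_i)$. Since $I$ is split, so is $\lambda_E^*I$. By Lemma \ref{lem:GRR}, $\det\cH(E)$ is a norm. Then $\Psi_*\sigma(X)=0$ by \eqref{eq:kernel} and Proposition \ref{prop:curve}.
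\end{proof}

\subsection{A family of crepant resolutions}

Let $q_1,q_2$ and $\Gamma$ be as in Corollary \ref{cor:intro}; every elliptic curve arises in this way. Give $x$ weight $3$ and $z$ weight $2$. The cone $\{q_1(x)=0,\ q_2(x)=z^3\}$ is a complete intersection which is smooth away from the origin. Blow up the origin. The exceptional divisor is the projective cone over $\Gamma$, and its discrepancy is $4-2-2=0$.

In the chart $x=x_1\cdot(1,x')$, $z=x_1z'$, the equations become
\[
q_1(1,x')=0,\qquad q_2(1,x')=x_1z'^3.
\]
This chart is smooth because $\Gamma$ is smooth, and the same holds for the other $x_j$. The locus $x_1=z'=0$ and its analogues form a fixed copy of $\Gamma$, with normal weights $3$ and $-1$.

In the chart $x=zy$, the equations are $q_1(y)=0$ and $z=q_2(y)$. This is the quadric cone $\{q_1(y)=0\}$, with $y$ of weight one. Blowing up the closure of a plane in it resolves the node by a small modification and changes nothing else.

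We obtain an equivariant projective crepant resolution $X_\Gamma$. It is a semiprojective local Calabi--Yau threefold of weight $2$. Its fixed components are $\Gamma$ and a $\bP^1$ with normal weights $1,1$.

\begin{prop}\label{prop:example}
The threefold $X_\Gamma$ satisfies the conditions of Theorem \ref{thm:three} if and only if $\Gamma$ has complex multiplication by an order of odd discriminant.
\end{prop}

\begin{proof}
Lemma \ref{lem:BB} gives $H^3_c(X_\Gamma,\bZ)\cong H^1(\Gamma,\bZ)(-1)$. We compute $I$ by equivariant localization. The correspondence in that lemma is $\Gm$-invariant, so it sends $\alpha\in H^1(\Gamma)$ to a compactly supported equivariant class $\hat\alpha$ of degree three. The restriction of $\hat\alpha$ to $\bP^1$ vanishes, because its degree is odd.

Let $N^+$ and $N^-$ be the normal line bundles of $\Gamma$ of weights $3$ and $-1$. Near $\Gamma$, the repelling set is a smooth divisor whose normal bundle restricts to $N^+$. So $\hat\alpha|_\Gamma=\alpha\cdot\mathrm{eu}(N^+)$, where $\mathrm{eu}$ is the equivariant Euler class. The Atiyah--Bott formula gives
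\[
I(\alpha,\alpha')=\int_\Gamma\alpha\alpha'\,\frac{\mathrm{eu}(N^+)^2}{\mathrm{eu}(N^+)\,\mathrm{eu}(N^-)}=-3\int_\Gamma\alpha\alpha'.
\]

The Hodge forms on $H^1(\Gamma,\bZ)$ are the forms $\beta(\alpha,\alpha')=\int_\Gamma a^*\alpha\cup\alpha'$ with $a\in\End(\Gamma)$. For such a form, $\beta-\beta^{\mathrm t}$ is the trace $a+\bar a$ times the cup product. So $I$ is split if and only if some endomorphism has trace $-3$. Adding an integer to $a$ changes its trace by an arbitrary even number, so this means that some endomorphism has odd trace. If $\End(\Gamma)=\bZ$, all traces are even. An order $\bZ[a]$ has discriminant $(a+\bar a)^2-4a\bar a$, so it contains an element of odd trace exactly when its discriminant is odd.
\end{proof}

In particular, for all but countably many elliptic curves $\Gamma$, the stack $\fC_{X_\Gamma}$ has no global critical chart. The proof of Theorem \ref{thm:three} shows that the obstruction is already present on the substack of one-dimensional sheaves.

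\end{document}
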